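# Scattering of Nambu-Goldstone bosons in QED and QCD in a magnetic background and noncommutative field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the chiral dynamics of QED and QCD in a strong magnetic field can be written as a conventional noncommutative field theory (NCFT). It has been argued that a linear smearing of the Nambu-Goldstone field cannot achieve this. In the same lowest Landau level ladder approximation, we prove that no field transformation, linear or nonlinear, leads to a conventional NCFT with finitely many fields. This remains true if arbitrary propagators and finitely many transverse derivatives in the vertices are allowed. The obstruction is an on-shell scattering amplitude, and it is present at every coupling and every screening mass. We also obtain an exact formula for the transverse velocity of the Nambu-Goldstone bosons. Their off-shell vertices require infinitely many smeared fields, although in weakly coupled QED a single field reproduces them with an exponentially small error.

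## I. Introduction

A neutral composite in a strong magnetic field is a dipole whose length is proportional to its transverse momentum. Its interactions therefore contain the Moyal factor of noncommutative field theories (NCFT) [1,2]. Gorbar and Miransky [3] showed that in the Nambu-Jona-Lasinio (NJL) model, on the lowest Landau level (LLL), all remaining transverse dependence of the vertices can be absorbed into "smeared" fields. The same holds in the scalar $O(N)$ model [4].

Gorbar, Homayouni and Miransky [5] considered QED and QCD. They expressed the vertices of the Nambu-Goldstone (NG) bosons through an off-shell Bethe–Salpeter (BS) amplitude $F(k_\parallel;P_\perp)$, and observed that a smeared field exists if $F$ factorizes. Since the BS kernel is not separable, they concluded that no field transformation makes the vertices conventional. They called such theories type II NCFT, as opposed to the NJL-like type I, and attributed the difference to the long range of gauge interactions. The review [6] states the result in this form, and we know of no stronger one. Later studies of LLL mesons [7] concern mainly their spectra and wave functions.

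That argument leaves the question open. Nonseparability of a kernel is not a proof that its eigenfunction fails to factorize. Only one field, and only linear transformations, were considered. Most importantly, off-shell vertices depend on the choice of variables.

To see the last point, take the quartic vertex of Ref. [5]. Apart from the Moyal factor, it depends on transverse momenta only through the squares $P_{i\perp}^2$. On the mass shell these are functions of $P_{i\parallel}^2$. Substituting those functions changes the vertex by terms proportional to inverse propagators, which a cubic field redefinition removes. So a nonlinear transformation does make this vertex conventional. Can the same be done for the whole theory? Only the S-matrix can decide.

We show that it cannot be done with finitely many fields. We consider two NG bosons that exchange their transverse momenta. In any conventional NCFT with finitely many fields, the amplitude of this process has a finite-rank structure in the two rapidities. In QED and QCD it has infinite rank. The proof rests on an exact solution of the BS equation at lightlike longitudinal momentum and on a functional equation for its first correction.

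All statements refer to the framework of Ref. [5], namely the LLL effective action in the (improved) ladder approximation, taken at tree level. The main theorem uses the self-consistent mass function and needs no further approximation.

The plan is as follows. Section II recalls the effective action. Section III derives the constraint obeyed by conventional NCFT. Section IV analyzes the on-shell BS equation, and Sec. V shows that QED and QCD violate the constraint. Section VI treats the off-shell vertices, and Sec. VII concludes. Spectral and analytic properties of the integral equations are proved in the Appendix.

## II. Chiral dynamics in QED and QCD on the lowest Landau level

We use Euclidean metric and put $b=|eB|$ and $s_0=1/2b$. Lowercase momenta are longitudinal, with $k_\pm=k_3\pm ik_4$ and $\int_k=\int d^2k/(2\pi)^2$. The symbol $\circ$ denotes convolution with this measure.

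A fermion-antifermion pair with transverse momentum $P_\perp$ interacts through the kernel [5]

$$
W_\rho(k)=\int\!\frac{d^2t}{(2\pi)^2}\,\frac{e^{iP_\perp\times t-t^2/2b}}{k^2+t^2+M^2}
=\int_0^\infty\! ds\,\frac{e^{-s(k^2+M^2)-\rho/4(s+s_0)}}{4\pi(s+s_0)},\qquad \rho=\frac{P_\perp^2}{b^2}, \tag{1}
$$

where $P\times t=\epsilon^{ab}P^at^b/eB$. Its longitudinal Fourier transform is

$$
V_\rho(r)=\int_0^\infty\! ds\,\frac{e^{-sM^2-r^2/4s-\rho/4(s+s_0)}}{16\pi^2 s(s+s_0)} . \tag{2}
$$

We write $\dot W=-\partial_\rho W_\rho|_{\rho=0}$. Both $\dot W$ and its Fourier transform are strictly positive.

In QED, $M$ is the photon screening mass and the coupling is $g=8\pi\alpha_b$ [8,9]. In QCD, $e$ is the quark charge, $M$ is the gluon screening mass, and $g=4\pi\alpha_s(N_c^2-1)/N_c$. The 't Hooft limit corresponds to $M=0$ [10]. We allow any $g>0$ and $M\ge0$, and consider $N_f\ge2$ massless flavors of equal charge.

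We take the fermion self-energy $\Sigma$ as the variable in the bilocal action [5,11]. It is a flavor matrix, is bilocal in the longitudinal coordinates, and is multiplied with the star product in the transverse ones. In two dimensions the map $X\to\gamma_\mu X\gamma_\mu$ removes the off-diagonal entries of $X$ in the chiral basis and interchanges the diagonal ones. Hence $\Sigma=\mathrm{diag}(\Sigma_1,\Sigma_2)$, and up to a factor $N_c$ the action is

$$
\mathcal S=-\mathrm{Tr\,Ln}(\gamma\cdot\partial+\Sigma)+\frac1g\,\mathrm{Tr}\,\big(\Sigma_1V^{-1}\Sigma_2\big). \tag{3}
$$

Here $V$ multiplies the transverse Fourier component $P_\perp$ by $V_\rho(r)$, where $r$ is the longitudinal separation. The stationarity conditions are the ladder Schwinger–Dyson equations

$$
\Sigma_1=gVS_{22},\qquad \Sigma_2=gVS_{11},\qquad S=(\gamma\cdot\partial+\Sigma)^{-1}. \tag{4}
$$

In the vacuum, $\Sigma_1=\Sigma_2=m(k)$ and

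$$
S=\frac1D\begin{pmatrix}m&-ik_-\\-ik_+&m\end{pmatrix},\qquad m=gW_0\circ f, \tag{5}
$$

$$
D=k^2+m^2,\qquad h=\frac1D,\qquad f=\frac mD,\qquad \eta=\frac{k^2-m^2}{D}.
$$

Throughout, $m$ is the solution describing magnetic catalysis [8–10]. We assume only that it is positive, continuous, rotation invariant and vanishing at infinity. The Appendix proves three properties, for functions $\varphi$ that are continuous and vanish at infinity.

**(a)** The only solutions of $\varphi=gW_0\circ(h\varphi)$ are the multiples of $m$.

**(b)** The operator $\varphi\mapsto\varphi-gW_\rho\circ(h\eta\varphi)$ is invertible for all $\rho\ge0$.

**(c)** The function $m(k)$ is bounded and analytic in a strip around real $k$.

All vertices of the action (3) come from the logarithm and contain only star products. Thus (3) is itself a conventional NCFT with infinitely many fields, labeled by $r$. The question is whether finitely many suffice.

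## III. Conventional NCFT and their scattering amplitudes

We call a theory a *finite conventional NCFT* if it contains finitely many $N_f\times N_f$ matrix fields $\Phi^a$, is invariant under vector flavor transformations and rotations about the magnetic field, and has the action

$$
\frac12\int\Phi\,\Delta^{-1}(P_\parallel,P_\perp)\,\Phi+\sum_{n\ge3}\int C_{a_1\dots a_n}\,\mathrm{tr}\,\Phi^{a_1}*\cdots*\Phi^{a_n}. \tag{6}
$$

The propagator $\Delta$ is arbitrary. The coefficients $C$ are arbitrary functions of the longitudinal momenta and polynomials in the transverse ones. This class contains the type I theories of Refs. [3,5], since smearing only changes $\Delta$.

Consider four NG bosons with incoming momenta $(P_\parallel,P_\perp)$ given by

$$
P_1=(p,K),\quad P_2=(-p,Q),\quad P_3=(q,-Q),\quad P_4=(-q,-K), \tag{7}
$$

where $p^2=q^2=-\mu^2$ and $|K|=|Q|$ is fixed by the mass shell. Legs 1 and 3 carry the flavor matrix unit $E_{12}$, and legs 2 and 4 carry $E_{21}$. This describes elastic scattering in which two identical bosons exchange their transverse momenta. At fixed $\mu$, the amplitude $\mathcal A$ depends on the rapidities $\vartheta_p\neq\vartheta_q$ and on the angle $\phi$ between $K$ and $Q$.

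The tree diagrams of the theory (6) are of three kinds.

1. *Contact terms.* Only the orderings (1234) and (1432) have a nonzero flavor trace. For both, $\sum_{i<j}P_i^\perp\times P_j^\perp=0$, so the Moyal factor is one. The dependence on $\phi$ is a trigonometric polynomial.
2. *Exchange in the channel (23).* The exchanged momentum is $(q-p,0)$, and the Moyal factors at both vertices are one. The dependence on $\phi$ is again a trigonometric polynomial.
3. *Exchange in the channel (12).* The exchanged momentum is $(0,K+Q)$. One vertex depends on $p$, the other on $q$, and the propagator on neither.

There is no exchange in the channel (13), because a matrix field cannot carry its flavor. Consequently, for some finite $d$ and $L$,

$$
\mathcal A=\sum_{|r|\le d}c_r(\vartheta_p,\vartheta_q)\,e^{ir\phi}+\sum_{i=1}^{L}A_i(\vartheta_p,\phi)\,B_i(\vartheta_q,\phi). \tag{8}
$$

On-shell tree amplitudes are unchanged by field transformations, linear or nonlinear, that are invertible near the vacuum and have kernels regular on the mass shell [12]. They are also unchanged when fields are eliminated by their equations of motion. Equation (8) is therefore necessary for a theory to be equivalent to a finite conventional NCFT in any of these ways.

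## IV. Nambu-Goldstone bosons on the mass shell

Let a boson of longitudinal momentum $p$ take a fermion from $l=k-p$ to $k$, with $\delta\Sigma(k,l)=\mathrm{diag}(u,-w)$. Put $x=k^2$ and $y=l^2$. Linearizing Eq. (4) gives

$$
u=gW_\rho\circ\frac{k_+l_-u+m_km_lw}{D_kD_l},\qquad
w=gW_\rho\circ\frac{k_-l_+w+m_km_lu}{D_kD_l}. \tag{9}
$$

The Appendix shows that, for small complex $p$, there is a unique analytic branch of solutions starting from $u=w=m$. Its mass shell is $\rho=cp^2+O(p^4)$, and it obeys

$$
u(k,l)=w(l,k),\qquad \bar u=w\ \ \text{for real }p. \tag{10}
$$

For $p_-=0$ we have $\rho=0$, $k_+l_-=x$ and $k_-l_+=y$. Substitution in Eq. (9), together with the gap equation, shows that the exact solution is then

$$
u=m_l,\qquad w=m_k. \tag{11}
$$

This reflects the invariance under chiral rotations that depend on one light-cone coordinate, familiar from two-dimensional bosonization [13].

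We now expand to first order in $\varepsilon=p_-$, keeping all orders in $p_+$. Write $u=m_l+\varepsilon\hat u$ and $w=m_k+\varepsilon\hat w$. Using $k_-l_+=y+\varepsilon l_+$ and $\rho\simeq c\varepsilon p_+$, we obtain

$$
\hat w=gW_0\circ\zeta-c\,p_+\,g\dot W\circ f,\qquad
\zeta=\frac{y\hat w+m_km_l\hat u+l_+m_k}{D_kD_l}. \tag{12}
$$

By rotation invariance, the coefficient of $p_+^n$ in $\hat w$ or $\zeta$ is $k_-^{n-1}$ times a function of $x$. At $\varepsilon=0$ we have $p_+k_-=x-y$, so

$$
k_-\hat w=\sum_{n\ge0}(x-y)^nw_n(x)\equiv Y(x,y),\qquad
k_-\zeta=\sum_{n\ge0}(x-y)^n\zeta_n(x)\equiv Z(x,y).
$$

The functions $w_n(x)$ are analytic for $x>0$, and each $k_-^{n-1}w_n$ is bounded. Equation (10) gives $k_-\hat u=-Y(y,x)$, with the minus sign coming from $\varepsilon\to-\varepsilon$. Regarding $m$ and $D$ as functions of the squared momentum, we can rewrite Eq. (12) as

$$
D(x)D(y)\,Z(x,y)=y\,Y(x,y)-m(x)m(y)\,Y(y,x)+y\,m(x), \tag{13}
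$$

$$
k_-^{n-1}w_n=gW_0\circ(k_-^{n-1}\zeta_n)-\delta_{n1}\,c\,g\dot W\circ f . \tag{14}
$$

We first determine $c$. Multiply Eq. (14) for $n=1$ by $f$, integrate, and use the gap equation. This gives

$$
c\,gI=\int_k(m\zeta_1-fw_1),\qquad I=\int_k f\,\dot W\circ f>0. \tag{15}
$$

The first two orders of Eq. (13) in $y-x$ are

$$
\zeta_0=\frac{(x-m^2)w_0+xm}{D^2},\qquad
\zeta_1=\frac{w_1}{D}+\frac{D'\zeta_0}{D}-\frac{w_0-m(mw_0)'+m}{D^2},
$$

where a prime denotes $d/dx$. Since $D'=1+2mm'$, these combine into a total derivative,

$$
m\zeta_1-fw_1=\frac{d}{dx}\left[\frac{m^3w_0}{D^2}+\frac{m^4}{2D^2}\right].
$$

Because $w_0=O(\sqrt x)$, the bracket equals $1/2$ at $x=0$ and vanishes at infinity. With $\int_k=\int dx/4\pi$ we find

$$
c\,gI=-\frac1{8\pi}. \tag{16}
$$

The dispersion law is therefore

$$
E^2=P_3^2+v_\perp^2P_\perp^2+O(P_\perp^4),\qquad
v_\perp^2=\frac{8\pi g}{b^2}\int_k f\,\dot W\circ f . \tag{17}
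$$

In particular, there are physical states for every small $\mu>0$.

As a check, take a contact interaction with cutoff $\Lambda$. Then $\dot W=(b/2)W_0$, and Eq. (17) gives the known NJL value $v_\perp^2\simeq(m^2/b)\ln(\Lambda^2/m^2)$ [8]. In QCD, the Pagels–Stokar approximation gives $v_\perp=0$ on the LLL [10], while Ref. [7] finds a transverse dispersion suppressed by $b^{-2}$. Equation (17) is its exact coefficient for the NG bosons in the ladder approximation.

We now prove the key property: *infinitely many of the functions $\zeta_n$ are nonzero.*

Suppose not, and let $N\ge1$ be the smallest integer such that $\zeta_n=0$ for all $n>N$. By Eq. (14), also $w_n=0$ for $n>N$. Both sides of Eq. (13) are then analytic in $y>0$. They agree near $y=x$, so they agree for all $y>0$.

Fix $x$, divide Eq. (13) by $y^{N+1}$, and let $y\to\infty$. The bound $w_n(y)=O(y^{(1-n)/2})$ gives $Y(y,x)=O(y^{(N+1)/2})$. The last two terms of Eq. (13) therefore drop out, and we are left with

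$$
\zeta_N=h\,w_N . \tag{18}
$$

If $N\ge2$, Eqs. (14) and (18) show that $\varphi=k_-^{N-1}w_N$ solves $\varphi=gW_0\circ(h\varphi)$. It has nonzero angular momentum, so it vanishes by property (a). Then $\zeta_N=0$, contrary to the choice of $N$. If $N=1$, Eqs. (15) and (18) give $c\,gI=0$, contrary to Eq. (16). This completes the proof.

## V. The scattering amplitude in QED and QCD

The cubic and quartic terms of the action (3) are $-\frac13\mathrm{Tr}(S\delta\Sigma)^3+\frac14\mathrm{Tr}(S\delta\Sigma)^4$. Let $G_i$ be the on-shell solutions of Sec. IV. Up to normalization, the tree amplitude for the ordering (1234) is

$$
\int_k\mathrm{tr}\,\big[SG_1SG_2SG_3SG_4-J_{12}X_{34}-J_{23}X_{41}\big]. \tag{19}
$$

Here $J_{ij}$ is the diagonal part of $SG_iSG_jS$, and $X_{ij}$ solves the linearized Eq. (4) with source $J_{ij}$. The last two terms include the exchange of all composites.

In the kinematics (7), the first and third terms of Eq. (19) do not depend on $\phi$. In the second term, $G_1=\mathrm{diag}(u,-w)$, and $G_2=\mathrm{diag}(w,-u)$ by Eq. (10). Multiplying the matrices, we find that both entries of $J_{12}$ are equal to

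$$
j(k;p)=\frac{(m_k^2-x)\,m_l\,uw+m_k\,(k_+l_-u^2+k_-l_+w^2)}{D_k^2D_l}. \tag{20}
$$

Hence $X_{34}$ is also proportional to the unit Dirac matrix. It is determined by

$$
X=gW_\sigma\circ\chi,\qquad \chi=j+h\eta X,\qquad
\sigma=\frac{(K+Q)^2}{b^2}=2\rho\,(1+\cos\phi). \tag{21}
$$

By property (b), this equation has a unique solution for each $\sigma\ge0$.

The ordering (1432) has the same $\phi$-dependent term, as the change $k\to-k$ shows. Thus

$$
\mathcal A=\mathcal A_0(p,q)-4T,\qquad
T=\int_k j(k;p)\,X(k;q)=\sum_nT_n(\sigma,p^2)\,e^{in\theta}, \tag{22}
$$

where $\mathcal A_0$ is independent of $\phi$. The Euclidean angle $\theta$ between $p$ and $q$ continues to $i(\vartheta_p-\vartheta_q)$. The coefficients $T_n$ are analytic in $\sigma\ge0$, and in $p^2$ in a disc that does not depend on $n$.

Differentiating Eq. (21) gives $-\partial_\sigma T=g\int_k\chi(k;p)\,\dot W\circ\chi(k;q)$ at $\sigma=0$. For real $p$, Eqs. (10) and (20) show that $j$, and therefore $\chi$, is real. If $\chi_n$ denotes the angular harmonic of $\chi$ in $k$, then

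$$
-\partial_\sigma T_n\big|_{\sigma=0}=g\int_k\bar\chi_n\,\dot W\circ\chi_n . \tag{23}
$$

The Fourier transform of $\dot W$ is strictly positive, so this expression is positive unless $\chi_n=0$.

To see which harmonics are present, insert the expansion of Sec. IV into Eq. (20), using $k_+l_-=x-\varepsilon k_+$ and $k_-l_+=y+\varepsilon l_+$. To first order, the numerator is

$$
m_k^3D_l+\varepsilon\Big\{m_km_lD_k\,\hat u+\big[(m_k^2-x)D_l+yD_k\big]\hat w+m_k(l_+D_k-k_+D_l)\Big\}.
$$

With the definition of $\zeta$ in Eq. (12), this gives

$$
j=\frac{m^3}{D^2}+\varepsilon\left(\zeta-h\eta\,\hat w-\frac{k_+m}{D^2}\right)+O(\varepsilon^2). \tag{24}
$$

Consider the harmonic $k_-^{n-1}$ with $n\ge2$, at $\sigma=0$. By Eqs. (14) and (24), the unique solution of Eq. (21) in this harmonic is

$$
X=\varepsilon p_+^nk_-^{n-1}w_n+O(\varepsilon^2),\qquad
\chi=\varepsilon p_+^nk_-^{n-1}\zeta_n+O(\varepsilon^2).
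$$

Infinitely many $\zeta_n$ are nonzero. Hence infinitely many harmonics of $\chi$ are nonzero analytic functions of $p$, and none of these can vanish for all real $p$.

By Eq. (23), there is an infinite set $\mathcal N$ such that $\partial_\sigma T_n(0,p^2)\not\equiv0$ for $n\in\mathcal N$. Each of these functions of $p^2$ has isolated zeros. Excluding a countable set of values of $\mu$, we may assume that none of them vanishes at $p^2=-\mu^2$.

Next, $T_n\to0$ as $\sigma\to\infty$, because $W_\sigma\to0$ in $L^2$ and $j$ is integrable. A nonzero analytic function with this property is not a polynomial on any interval. An even trigonometric polynomial in $\phi$ is a polynomial in $\sigma$. Therefore $T_n$ is not a trigonometric polynomial in $\phi$ for any $n\in\mathcal N$.

Suppose now that Eq. (8) holds. Choose $2d+2$ angles $\phi_i$, and let $\mathcal L[F]$ be the determinant with rows

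$$
\big(e^{-id\phi_i},\dots,e^{id\phi_i},F(\phi_i)\big).
$$

This linear functional annihilates the first sum in Eq. (8). So $\mathcal L[\mathcal A]$, as a kernel in $(\vartheta_p,\vartheta_q)$, has rank at most $(2d+2)L$.

On the other hand, Eq. (22) gives

$$
\mathcal L[\mathcal A]=-4\sum_n\mathcal L[T_n]\,e^{in\theta}.
$$

For each $n\in\mathcal N$, $\mathcal L[T_n]$ is a nonzero analytic function of the angles $\phi_i$. For almost every choice of the angles, all these coefficients are nonzero. At imaginary rapidities the kernel is then a convolution on the circle with infinitely many nonzero eigenvalues. It has nonvanishing minors of every size, and by analyticity the same is true on any interval of real rapidities. This contradicts the bound on the rank.

We have proved the following.

*Let $g>0$, $M\ge0$ and $N_f\ge2$. For all sufficiently small $\mu>0$ outside a countable set, the tree amplitude of the process (7) in the theory (3) is not of the form (8). Hence no linear or nonlinear field transformation of the kind described in Sec. III, with or without elimination of fields, turns this theory into a finite conventional NCFT.*

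The mechanism is the one familiar from Regge theory [14]: finitely many exchanged fields carry only finitely many spins. Here the relevant spin is the longitudinal one, $n$. Adding the exchange of finitely many elementary fields, such as the photon, contributes only terms of the form (8) and does not affect the result.

The theorem also identifies what distinguishes the NJL model. For a contact interaction $\dot W$ is constant, so Eq. (23) vanishes for every $n\ne0$. For any finite $M$, however large, it does not. The obstruction therefore requires longitudinal nonlocality, but not a long range. In particular, the large-$N_f$ regime of QED with $M^2\gtrsim b$, classified as type I in Ref. [5], is of that type only in the strict contact limit.

## VI. More about smeared fields

We return to the off-shell vertices of Ref. [5] at $P_\parallel=0$. For even $n\ge4$, up to a constant and the flavor trace, they equal the Moyal factor times

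$$
U_n=\int_kh^{n/2}\prod_{i=1}^n\frac{F_{\rho_i}(k)}{\lambda(\rho_i)},\qquad
F_\rho=g\lambda(\rho)\,W_\rho\circ(hF_\rho),\qquad F_\rho>0. \tag{25}
$$

Here $m$ may be self-consistent or, as in Ref. [5], constant. The eigenvalue is simple, so $F_\rho$ and $\lambda$ are analytic in $\rho$.

Suppose that the functions $F_\rho$, for $\rho$ in some interval, span a space with a finite basis $F^1,\dots,F^N$. Put $\psi^i=hF^i$, and denote Fourier transforms by a tilde. In coordinate space, Eq. (25) is a nontrivial linear relation among the $2N$ functions $\tilde F^i(r)$ and $V_\rho(r)\tilde\psi^i(r)$.

The determinant of their values at $2N$ radii $r_s$ therefore vanishes for a dense set of $\rho$ in the interval. Since $V_\rho$ is entire in $\rho$, it vanishes for all complex $\rho$. Its Laplace expansion is

$$
\sum_{|\mathcal I|=N}\pm\det\tilde\psi(r_{\mathcal I})\,\det\tilde F(r_{\mathcal I^c})\prod_{s\in\mathcal I}V_\rho(r_s)=0. \tag{26}
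$$

By linear independence of the bases, we can choose the radii so that at least one coefficient is nonzero and all the sums $\sum_{s\in\mathcal I}r_s$ are distinct.

Now put $\rho=-\tau^2$ and substitute $t=s_0s/(s+s_0)$ in Eq. (2). For $\tau\to\infty$ the integral concentrates at small $t$, and

$$
V_{-\tau^2}(r)\sim\frac{b}{4\pi^2}\,e^{b(\tau^2+r^2)/2}\,K_0(br\tau).
$$

After a common factor is removed, the products in Eq. (26) decay with distinct exponents $b\sum_{s\in\mathcal I}r_s$. They cannot cancel. Thus the $F_\rho$ span an infinite-dimensional space.

If $N$ smeared fields $z_a(P_\perp^2)\pi(P_\perp)$ of the NG field $\pi$ made the vertex conventional on an open set of momenta, then $U_n$ would have rank at most $N$ in $(\rho_1,\rho_2)$. By analyticity this would hold everywhere. But $U_n$ is a Gram kernel of the functions $F_\rho/\lambda(\rho)$ with a positive weight, and so has infinite rank. Therefore *no finite set of smeared fields reproduces even one of the vertices (25).*

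The failure can nevertheless be very small. Take $M>0$ and constant $m$. The function $F_\rho$ is a limit of iterations of Eq. (25), and these preserve radial monotonicity. Hence $F_\rho(k)\le F_\rho(0)$.

For a lower bound, write $W_\rho(k)/W_\rho(0)=\langle e^{-sk^2}\rangle$, where the average uses the weight in Eq. (1). The angular average of $e^{-s(k-k')^2}$ is at least $e^{-sk^2}e^{-sk'^2}$. By Chebyshev's inequality, the angular average of $W_\rho(k-k')$ is then at least $W_\rho(k)W_\rho(k')/W_\rho(0)$. With Jensen's inequality, this gives

$$
e^{-k^2\langle s\rangle}\le\frac{F_\rho(k)}{F_\rho(0)}\le1 .
$$

Integrating the derivative of $s\,e^{-sM^2-\rho/4(s+s_0)}$ yields $M^2\langle s(s+s_0)\rangle\le\langle s\rangle+s_0+\rho/4$. Hence $(M^2\langle s\rangle-1)(\langle s\rangle+s_0)\le\rho/4$, and

$$
\langle s\rangle\le\frac1{M^2}+\frac{\sqrt\rho}{2M}.
$$

Let $U_n^{(1)}$ be the type I vertex obtained by replacing $F_\rho(k)$ with $F_\rho(0)$. Then $U_n/U_n^{(1)}$ is bounded below by the average of $e^{-\delta z}$, $z=k^2/m^2$, with the weight $(1+z)^{-n/2}$ and with $\delta$ given in Eq. (27). This average is smallest for $n=4$, where it equals $1-\delta e^\delta E_1(\delta)$. Using $e^\delta E_1(\delta)<\ln(1+1/\delta)$ [15], we obtain

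$$
1-\delta\ln\Big(1+\frac1\delta\Big)\le\frac{U_n}{U_n^{(1)}}\le1,\qquad
\delta=\frac{m^2}{M^2}\sum_{i=1}^n\Big(1+\frac{M|P_{i\perp}|}{2b}\Big). \tag{27}
$$

In weakly coupled QED, $m^2/M^2$ equals $\exp[-2\pi/(\alpha_b\ln(C_1/N_f\alpha_b))]$ up to powers of the coupling, with $C_1\simeq1.82$ [9]. One smeared field is thus exponentially accurate for transverse momenta up to the order of $\sqrt b$, and stays accurate as long as $|P_\perp|\ll Mb/m^2$. Approximate factorization was argued in Ref. [5] only for $P_\perp^2\gg b$. Equation (27) shows that it holds down to $P_\perp=0$, and bounds the error.

## VII. Conclusion

In the LLL ladder approximation, the type II character of QED and QCD is a property of their S-matrix and does not depend on the choice of fields. A conventional noncommutative description exists, namely the action (3), but every such description needs infinitely many fields. This holds at any coupling, in screened QED and QCD as well as in the 't Hooft limit.

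The obstruction comes from the longitudinal nonlocality of the interaction. In screened theories its effect on the off-shell NG vertices is bounded by Eq. (27), which explains why NJL-like models can be accurate although they are never exactly equivalent.

We have not included loops of composites, vertex corrections, higher Landau levels, or the momentum dependence of the screening mass. Whether the theorem survives these corrections remains open.

## Appendix

Let $C_0$ be the space of continuous functions of $k$ that vanish at infinity, with the supremum norm. Equation (1) gives

$$
|W_\rho(k)|\le e^{|\rho|/4s_0}\,W_0(k),\qquad
W_0(k)\le\frac1{4\pi}\ln\Big(1+\frac1{s_0k^2}\Big).
$$

Thus $W_\rho$ is an entire function of $\rho$ with values in $L^r$, for $1<r<\infty$.

If $|H|\le C/(1+k^2)$, the map $\varphi\mapsto W_\rho\circ(H\varphi)$ is compact on $C_0$, since the images of the unit ball are equicontinuous and decay uniformly. By Young's inequality these images lie in $L^4$. Hence $h^{1/2}\varphi\in L^2$ for every eigenfunction with nonzero eigenvalue.

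For $\rho\ge0$, the operator $A_\rho=g\,h^{1/2}W_\rho h^{1/2}$ is positive and Hilbert–Schmidt, and its kernel is strictly positive. By the Perron–Frobenius theorem [16], its norm is a simple eigenvalue, and only that eigenvalue has a positive eigenfunction. The gap equation says that $A_0h^{1/2}m=h^{1/2}m$. This proves (a) and gives $\|A_\rho\|\le\|A_0\|=1$.

If $\xi=A_\rho\eta\xi$, then $\|\xi\|\le\|\eta\xi\|$. Since $|\eta|<1$ for $k\ne0$, this forces $\xi=0$. The Fredholm alternative now gives (b).

To prove (c), consider the equation

$$
\varphi=gW_0\circ\frac{\varphi}{(k+z)^2+\varphi^2}
$$

for small $z\in\mathbb C^2$ and $\varphi$ near $m$ in $C_0$. It is analytic in $(z,\varphi)$, and its linearization at $(0,m)$ is the operator in (b). The implicit function theorem gives a unique solution, analytic in $z$. For real $z$ this solution is $m(k+z)$, which proves (c).

By (c), the right-hand side of Eq. (9) is a compact operator that depends analytically on small $(p,\rho)$. At the origin it splits into the operator of (a), acting on $u+w$, and the compact part of the operator of (b), acting on $u-w$. Its eigenvalue one is algebraically simple, because the left eigenvector $f$ satisfies $\int_kfm\ne0$.

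An isolated simple eigenvalue of an analytic family is analytic, and so is its eigenvector [16]. By rotation invariance the eigenvalue is a function $\nu(p^2,\rho)$, and at the origin

$$
\partial_\rho\nu=-\frac{gI}{\int_kfm}\ne0 .
$$

The condition $\nu=1$ therefore defines an analytic mass shell $\rho(p^2)$.

We normalize the solution by

$$
\int_k(f_k+f_l)(u+w)=4\int_kfm .
$$

The solution (11) satisfies this condition, since $\int_kf_km_l$ depends only on $p^2$. Both Eq. (9) and the normalization are invariant under the interchange $k\leftrightarrow l$, $u\leftrightarrow w$. For real $p$ and $\rho$ they are also invariant under $(u,w)\to(\bar w,\bar u)$. Uniqueness then gives the reality of $\rho(p^2)$ and Eq. (10).

Finally, shifting $k\to k+z$ in Eq. (9) gives an analytic family with the same simple eigenvalue. Hence $u$ and $w$ are bounded and analytic in a strip in $k$. This proves the properties of $w_n$ used in Sec. IV.
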